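\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mb}{\mathbf}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\ag}{ag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Thin}{Thin}
\DeclareMathOperator{\Spl}{Sp}

\title{Lattice Initial Segments of the Turing Degrees\\ by an Oracle Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kjos-Hanssen's theorem that every
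$\Sigma^0_3$-presentable bounded upper semilattice is isomorphic to
$[\mb 0,\mb g]$ for some $\mb g\le\mb 0'$. In place of Lerman's full
approximation method we use a finite injury construction with oracle $\mb 0'$.
The recursion theorem lets its splitting trees consult an approximation to the
function being built. All the lattice theory needed is one lemma on finite
tables.
\end{abstract}

\section{Introduction}

\subsection{Intuitive presentation of results}

Order the problems that can be solved with the help of a function $g$ by their
relative difficulty. The result is a countable upper semilattice
$[\mb 0,\mb g]$ with a least and a greatest element. Spector \cite{Spector}
showed that it can have exactly two elements, and Lachlan and Lebeuf \cite{LL}
showed that every such semilattice occurs. If $g$ is to be computable from the
halting problem, then the semilattice cannot be too hard to describe.
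Kjos-Hanssen \cite{KH02,KH03} determined exactly which lattices occur in that
case. We prove his theorem by an argument modelled on Sacks's proof
\cite{Sacks} for the two-element lattice.

\subsection{Technical presentation of results}

The main theorem of \cite{KH02}, which is Theorem \ref{main} below, says that
every $\Sigma^0_3$-presentable bounded upper semilattice is isomorphic to
$[\mb 0,\mb g]$ for some $\mb g\le\mb 0'$. Together with a theorem of Jockusch
and Posner \cite{JP}, it characterizes the lattices of this form. The
characterization, and its analogue for degrees above $\mb 0''$, is Corollary
\ref{char}.

The only earlier proof known to us is that of \cite{KH02}. It combines
Pudl\'ak's congruence lattice representations \cite{Pudlak} with the full
approximation construction of Lerman \cite[Chapter XII]{L83}, in which growing
trees are placed on a tree of strategies and send requests to one another.
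Sacks's oracle method meets the following obstacle. A tree that represents a
lattice has to extend all the nodes of a level together. So it may stop growing
because of a node that the construction has already passed by, and from such a
failure we gain nothing.

We remove the obstacle as follows. A splitting tree works for one node $\tau$
at a time, and gives up on $\tau$ if a recursive approximation to the object
under construction is seen to leave $\tau$. The recursion theorem supplies the
approximation. The tree can then get stuck only at a node that is still
available to us, and above that node we make progress on its requirement
(Lemma \ref{stuck}). This replaces the priority tree, the transmissions and
triggers, and the plateaus and focal points of \cite{KH02,L83}.

The algebra also shrinks. Our trees branch according to \emph{every} finite
table infinitely often, so a new inequality is imposed just by discarding
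branchings. We need no congruence lattices and no embeddings between infinite
tables. Moreover, one interpolation does the work of both the meet and the
homogeneity interpolations.

Several ingredients are adapted from earlier work. Interpolation by three
homomorphisms is due to Lerman \cite{L71}. Our Lemma \ref{interp} follows the
version of Kjos-Hanssen and Shore \cite[Proposition 5.6]{KS}, with an arbitrary
table as the domain. The notion of resolving a node, the Computation Lemma, and
the descent to a smaller congruence after a failure come from Lerman's
treatment of weak $e$-splitting trees \cite[Chapter XII]{L83}. The idea of
imposing newly enumerated inequalities on subtrees is from \cite{KH02}.
Jockusch \cite{Jockusch} used the recursion theorem in an oracle construction
of a minimal degree, for the different purpose of approximating the jump of the
set being built. Describing tables by dependencies is borrowed from database
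theory \cite{Armstrong}.

The proof of Theorem \ref{main} assumes only basic recursion theory, including
the relativized limit lemma and recursion theorem.

\subsection{Conventions}

An \emph{usl} is a countable upper semilattice with $0$ and $1$. For a degree
$\mb x$, an usl $L$ is \emph{$\Sigma^0_2(\mb x)$-presentable} if there is a map
$a\mapsto\ell_a$ of $\omega$ onto $L$ such that the relation $\ell_a\le\ell_b$
is r.e.\ in $\mb x'$, and some function recursive in $\mb x'$ takes $a,b$ to a
$c$ with $\ell_c=\ell_a\vee\ell_b$. For $\mb x=\mb 0'$ we say
\emph{$\Sigma^0_3$-presentable}.

For sequences, $|\sigma|$ is length, $*$ is concatenation and $\subseteq$ is
the initial segment relation. For $\alpha\in\omega^{<\omega}$, let
$\{i\}^\alpha$ be the longest sequence $\beta$ with $|\beta|\le|\alpha|$ such
that, on each input $x<|\beta|$, the $i$th oracle machine outputs $\beta(x)$
within $|\alpha|$ steps using only the oracle values in $\alpha$. This is
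recursive and monotone in $\alpha$. Finite objects are identified with their
canonical codes.

\section{Lattice representations}

\subsection{Representations as tables}

\begin{df}[Rows and columns]
A \emph{row} is an eventually constant function from $\omega$ to $\omega$. Rows
are finite objects, and we code them bijectively by numbers. A \emph{string} is
a finite sequence of rows, and a row counts as a string of length one.

If $\sigma$ is a finite or infinite sequence of rows, its $a$th \emph{column}
$\sigma^{[a]}$ is the sequence $n\mapsto\sigma(n)(a)$. For $\sigma,\tau$ of the
same length put
\[
  \ag(\sigma,\tau)=\{a\mid\sigma^{[a]}=\tau^{[a]}\},
\]
and write $\sigma\sim_K\tau$ if $K\subseteq\ag(\sigma,\tau)$. A map $f$ from a
set of strings of one length to a set of strings of one length is a
\emph{homomorphism} if $\ag(\sigma,\tau)\subseteq\ag(f(\sigma),f(\tau))$ for
all $\sigma,\tau$ in its domain. In particular, constant maps are
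homomorphisms.
\end{df}

We shall build an infinite sequence $G$ of rows and send $\ell_a$ to the degree
of $G^{[a]}$. For finite $K$, let $G^{[K]}$ be the join of the $G^{[a]}$ with
$a\in K$; it is recursive if $K=\emptyset$.

\begin{df}[Tables]
A \emph{dependency} is a pair $\la X,a\ra$ with $X\subseteq\omega$ finite and
$a\in\omega$. The letter $H$ always denotes a finite set of dependencies. A set
$K\subseteq\omega$ is \emph{$H$-closed} if $a\in K$ whenever $\la X,a\ra\in H$
and $X\subseteq K$.

An \emph{$H$-table} is a nonempty finite set $F$ of strings of one length such
that $\ag(\sigma,\tau)$ is $H$-closed for all $\sigma,\tau\in F$. An
\emph{$H$-alphabet} is an $H$-table that consists of two or more rows.
\end{df}

Intersections of $H$-closed sets are $H$-closed, and the $H$-closure of a
finite set is finite. If $H\subseteq H'$ then every $H'$-table is an $H$-table.
For finite $H$-closed $K$, the zero row and the characteristic function of
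$\omega-K$ form an $H$-alphabet $E_K$, whose two rows agree exactly on $K$.

Being an $H$-table is decidable. So we may fix, uniformly in $H$, a recursive
list $A^H_0,A^H_1,\dots$ of the $H$-alphabets in which each appears infinitely
often.

\subsection{Interpolation Lemma}

\begin{lem}[Interpolation Lemma]\label{interp}
From an $H$-alphabet $A$ and an $H$-table $F$ we can compute an $H$-alphabet
$A[F]\supseteq A$ with the following property. If $u,v\in F$, $c,d\in A$ and
$\ag(u,v)\subseteq\ag(c,d)$, then there are homomorphisms
$f_1,f_2,f_3:F\to A[F]$ with
\begin{equation}\label{chain}
  c=f_1(u),\qquad f_1(v)=f_2(u),\qquad f_2(v)=f_3(u),\qquad f_3(v)=d.
\end{equation}
\end{lem}

\begin{proof}
It is enough to enlarge $A$ for one quadruple $u,v,c,d$, since we can then
treat the finitely many original quadruples in turn. Let $M=\ag(u,v)$. Choose
distinct numbers $n_1$, $n_2$ and $n_{i,C}$ (for $i=1,2,3$ and $C\subseteq F$),
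none of which is a value of a row in $A$. Put $z_0=c$ and $z_3=d$. For $i=1,2$
let $z_i(a)=c(a)$ if $a\in M$, and $z_i(a)=n_i$ otherwise. Then
$\ag(z_{i-1},z_i)=M$ for $i=1,2,3$. For these $i$ and for $w\in F$, define
\[
  f_i(w)(a)=
  \begin{cases}
    z_{i-1}(a)&\text{if } w^{[a]}=u^{[a]},\\
    z_i(a)&\text{if } w^{[a]}=v^{[a]},\\
    n_{i,C}&\text{otherwise, where } C=\{\tilde w\in F\mid \tilde w^{[a]}=w^{[a]}\}.
  \end{cases}
\]
The first two clauses overlap only if $a\in M$, and then they agree. Each
$f_i(w)$ is eventually constant, and \eqref{chain} holds. For fixed $i$ and
$a$, the value $f_i(w)(a)$ is a one-to-one function of $w^{[a]}$. Hence
$\ag(f_i(w),f_i(\tilde w))=\ag(w,\tilde w)$, so $f_i$ is a homomorphism and its
range $R_i$ is an $H$-table.

Put $R_0=A$. It remains to see that $R_0\cup R_1\cup R_2\cup R_3$ is an
$H$-table. Let $x\in R_i$ and $y\in R_j$ with $i<j$, and read $z,z'$ from this
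list:
\[
\begin{array}{c|cccccc}
  i,j & 0,1 & 1,2 & 2,3 & 0,3 & 0,2 & 1,3\\ \hline
  z,z' & z_0,z_0 & z_1,z_1 & z_2,z_2 & z_3,z_3 & z_0,z_1 & z_0,z_3
\end{array}
\]
We claim that if $x(a)=y(a)$, then this value equals both $z(a)$ and $z'(a)$.
It is none of the $n_{k,C}$, since $n_{k,C}$ occurs only in $R_k$. So if
$a\in M$, it is the common value of $z_0,\dots,z_3$ at $a$. If $a\notin M$,
the remaining values of $R_1,R_2,R_3$ at $a$ are $\{c(a),n_1\}$,
$\{n_1,n_2\}$, $\{n_2,d(a)\}$ respectively, while $R_0$ takes neither $n_1$ nor
$n_2$. The claim follows in each of the six cases. Therefore
\[
  \ag(x,y)=\ag(x,z)\cap\ag(z,z')\cap\ag(z',y).
\]
Each pair on the right lies within a single $R_k$, so this set is $H$-closed.
\end{proof}

\subsection{Presentable semilattices as limits}

Fix a $\Sigma^0_2(\mb x)$-presentation $a\mapsto\ell_a$ of an usl $L$. Call a
dependency $\la X,a\ra$ \emph{true} if $\ell_a\le\bigvee_{b\in X}\ell_b$, the
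empty join being $0$.

\begin{lem}\label{approx}
There are finite sets $D_0\subseteq D_1\subseteq\cdots$ whose union is the set
of true dependencies, and an $\mb x$-recursive array of finite sets $D_{e,s}$
of dependencies, such that $D_{e,s}\subseteq D_{e+1,s}$ and, for each $e$,
$D_{e,s}=D_e$ for all large $s$.
\end{lem}

\begin{proof}
The true dependencies are r.e.\ in $\mb x'$. Let $D_e$ consist of those
enumerated in $e$ steps. The limit lemma gives an $\mb x$-recursive
approximation to $e\mapsto D_e$. Let $D_{e,s}$ be the union of the stage $s$
guesses at $D_0,\dots,D_e$.
\end{proof}

\section{Guided constructions}

\subsection{Definition of trees}

\begin{df}[Tree]
An \emph{$H$-tree} of \emph{height} $h\le\omega$ is a set $T$ of strings of
length at most $h$ with the following properties. Its \emph{levels}
$T(n)=\{\sigma\in T\mid|\sigma|=n\}$ begin with $T(0)=\{\emptyset\}$, and each
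position $n<h$ is of one of two kinds.
\begin{itemize}
\item \emph{Free:} $T(n+1)=\{\sigma*x\mid\sigma\in T(n),\ x\in A\}$ for an
$H$-alphabet $A$. We say that $T$ \emph{uses} $A$ at $n$.
\item \emph{Bound:} $T(n+1)=\{\sigma*f(\sigma)\mid\sigma\in T(n)\}$ for a
homomorphism $f$ from $T(n)$ to the set of rows.
\end{itemize}
If $h=\omega$, we also require that $T$ use every $H$-alphabet at infinitely
many positions.

A \emph{branch} of $T$ is an infinite sequence whose finite initial segments
all lie in $T$. The tree is \emph{partial recursive} if the map $n\mapsto T(n)$,
left undefined where $T(n)=\emptyset$, is partial recursive. Such trees are
given by indices for this map.

If $U\subseteq T$ is a finite $H$-tree, an \emph{extension of $U$ in $T$} is a
finite $H$-tree $V\subseteq T$ such that $V(n)=U(n)$ whenever
$U(n)\ne\emptyset$.
\end{df}

Suppose $T$ is infinite and $n$ is given. Let $p_0<p_1<\cdots$ be the free
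positions $\ge n$, with alphabets $B_0,B_1,\dots$. For $\zeta\in T(n)$ and
$y\in\prod_{j<k}B_j$, let $\zeta\cdot y$ be the unique node of $T(p_k)$ that
extends $\zeta$ and has entry $y(j)$ at $p_j$ for each $j<k$. For $k=\omega$
the same notation denotes a branch.

\begin{lem}\label{basic}
Let $T$ be an infinite $H$-tree.
\begin{enumerate}
\item $\ag(\zeta\cdot y,\tilde\zeta\cdot\tilde y)
=\ag(\zeta,\tilde\zeta)\cap\ag(y,\tilde y)$ whenever
$|\zeta|=|\tilde\zeta|$ and $|y|=|\tilde y|$.
\item Each level of $T$ is an $H$-table.
\item For every $H$-alphabet $A$, every finite $H$-tree $U\subseteq T$ has an
extension in $T$ that uses $A$ at a new position.
\end{enumerate}
\end{lem}

\begin{proof}
Passing a bound position does not change the set of columns on which two nodes
agree. Passing a free position with entries $x,\tilde x$ intersects that set
with the $H$-closed set $\ag(x,\tilde x)$. This gives (i) and (ii).

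For (iii), take a position $q$ beyond the height of $U$ at which $T$ uses $A$.
Continue $U$ up to $q$, restricting the homomorphisms of $T$ at its bound
positions and choosing a constant entry at each of its free positions. Then use
$A$ at $q$.
\end{proof}

\subsection{Thin and Sp trees}

\begin{df}[Thin tree]\label{thin}
Let $S$ be a partial recursive $H$-tree, $\rho\in S$, $H'\supseteq H$, and $F$
an $H'$-table. Then $\Thin(S,\rho,H',F)$, a \emph{thinning of $S$ above
$\rho$}, consists of the nodes of $S$ that are comparable with $\rho$ and obey
the following restrictions. Start a counter $j$ at $0$, and go through the free
positions $n\ge|\rho|$ of $S$ in order. Let $B$ be the alphabet used at $n$.
\begin{itemize}
\item If $B=A^{H'}_j[F]$, the entry at $n$ must lie in $A^{H'}_j$. Increase $j$
by one.
\item Otherwise, the entry at $n$ must be the member of $B$ with least code.
\end{itemize}
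\end{df}

If $S$ is infinite then the counter tends to infinity, because each
$A^{H'}_j[F]$ is an $H$-alphabet. So in all cases the thinning is a partial
recursive $H'$-tree of the same height as $S$. An index for it can be computed
from the data.

\begin{df}[Resolving]
For $e=\la i,a\ra$ put $\Phi_e(\sigma)=\{i\}^{\sigma^{[a]}}$. For an infinite
sequence $G$ of rows put $\Phi_e(G)=\bigcup_n\Phi_e(G\restrict n)$. Two strings
$\xi,\eta$ of the same length form an \emph{$e$-splitting} if $\Phi_e(\xi)$ and
$\Phi_e(\eta)$ are incomparable. It is an $e$-splitting \emph{mod $K$} if also
$\xi\sim_K\eta$.

Fix $e$ and a finite set $K$, and let $\tau$ be a string of length $m$. A pair
$\xi,\eta$ of proper extensions of $\tau$ of the same length is \emph{bad for
$\tau$} if $\xi(m)\not\sim_K\eta(m)$ but the pair is not an $e$-splitting. A
tree $T$ \emph{resolves} $\tau$ (for $e,K$) if some nonempty level $T(n)$ with
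$n>m$ contains no pair that is bad for $\tau$.
\end{df}

\begin{df}[Guide]
A \emph{guide} is a recursive sequence of strings $\gamma_0,\gamma_1,\dots$. A
string $\tau$ is \emph{stable} if $\tau\subseteq\gamma_t$ for all large $t$.
Any two stable strings are comparable.
\end{df}

Fix a recursive list $\tau_0,\tau_1,\dots$ in which every string appears
infinitely often.

\begin{df}[Sp tree]\label{sp}
Suppose we are given a guide, a partial recursive $H$-tree $S$ with
$S(s)\neq\emptyset$, a number $e$ and a finite set $K$. Let
$U_0=\bigcup_{n\le s}S(n)$. In \emph{round} $r=0,1,\dots$, search for an
extension $U_{r+1}$ of $U_r$ in $S$ that uses $A^H_r$ at a new position and
such that
\begin{enumerate}
\item $U_{r+1}$ resolves $\tau_r$, or
\item $\tau_r\not\subseteq\gamma_t$ for some $t\ge r$.
\end{enumerate}
The round ends when one is found. Let $\Spl(S,H,e,K,s)$ be the union of those
$U_r$ that get defined.
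\end{df}

The condition searched for is r.e. Hence $\Spl(S,H,e,K,s)$ is a partial
recursive $H$-tree contained in $S$, and an index for it can be computed from
the data and an index for the guide. It is finite exactly when some round never
ends.

\subsection{Properties of Sp trees}

In this subsection we fix $e$, a finite $H$-closed set $K$, and a partial
recursive $H$-tree $S$ with no $e$-splittings mod $K$.

\begin{df}
An \emph{improvement of $\la S,K\ra$ above $\tau$} is a pair $\la S',K'\ra$
such that $K'$ is an $H$-closed proper subset of $K$,
$S'=\Thin(S,\rho,H,F)$ for some $\rho\in S$ extending $\tau$ and some $H$-table
$F$, and $S'$ has no $e$-splittings mod $K'$.
\end{df}

\begin{lem}[Splitting Lemma]\label{split}
Suppose $S$ is infinite, $U\subseteq S$ is a finite $H$-tree, and no extension
of $U$ in $S$ resolves $\tau$. Then $\la S,K\ra$ has an improvement above
$\tau$.
\end{lem}

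\begin{proof}
Among the extensions of $U$ in $S$ of height greater than $|\tau|$, choose $V$
with the fewest pairs bad for $\tau$ on its top level $V(n)$. By hypothesis
there is such a pair $\xi,\eta$. Then
\[
  K'=K\cap\ag(\xi,\eta)
\]
is an $H$-closed proper subset of $K$. We use the notation $p_j$, $B_j$,
$\zeta\cdot y$ for the tree $S$ and this $n$, and write $Y_k=\prod_{j<k}B_j$.

Let $f:V(n)\to Y_k$ be a homomorphism, for any $k$. By Lemma \ref{basic}(i),
the initial segments of the nodes $\zeta\cdot f(\zeta)$, for $\zeta\in V(n)$,
form an extension of $V$ in $S$ whose new positions are all bound. Its top
nodes correspond one-to-one to those of $V$, and a pair that was not bad does
not become bad. So by the choice of $V$,
\begin{equation}\label{nosplit}
  \xi\cdot f(\xi)\text{ and }\eta\cdot f(\eta)
  \text{ do not form an $e$-splitting.}
\end{equation}

If some $\rho\in S$ extending $\tau$ has no $e$-splitting above it in $S$, then
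$K'$ and $\Thin(S,\rho,H,\{\emptyset\})$ give an improvement. So assume that
every such $\rho$ has an $e$-splitting above it. Iterating, every such $\rho$
has extensions in $S$ on which $\Phi_e$ is arbitrarily long.

Write $E_K=\{\epsilon_0,\epsilon_1\}$ and put
\[
  F=\{\zeta*\epsilon\mid\zeta\in V(n),\ \epsilon\in E_K\},\qquad
  u=\xi*\epsilon_0,\qquad v=\eta*\epsilon_1.
\]
Then $F$ is an $H$-table and $\ag(u,v)=K'$. We show that
$S'=\Thin(S,\xi,H,F)$ has no $e$-splitting mod $K'$.

Suppose it has one. Continue its two nodes in $S$ up to the next free position
of $S$. We obtain $k$, strings $c\sim_{K'}d$ in $Y_k$, and an argument $x$ at
which $\Phi_e(\xi\cdot c)$ and $\Phi_e(\xi\cdot d)$ are defined and differ. By
Definition \ref{thin}, for each $j<k$ either $c(j)=d(j)$, or $c(j)$ and $d(j)$
lie in an alphabet $A$ with $B_j=A[F]$. Take constant maps in the coordinates
of the first kind, and apply Lemma \ref{interp} in the others. This gives
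homomorphisms $f_1,f_2,f_3:F\to Y_k$ that satisfy \eqref{chain}.

Next choose a string $z\in\prod_{k\le j<l}B_j$, for some $l$, such that
$\Phi_e(\zeta\cdot(y*z))(x)$ is defined for all $\zeta\in\{\xi,\eta\}$ and
$y\in Y_k$. To get $z$, take the finitely many pairs $\zeta,y$ in turn and
lengthen $z$ for each, using the assumption above. By \eqref{nosplit} for the
constant map with value $y*z$, we may define
\[
  \val(y)=\Phi_e(\xi\cdot(y*z))(x)=\Phi_e(\eta\cdot(y*z))(x)
  \qquad(y\in Y_k).
\]
For $i=1,2,3$ we now have
\[
  \val(f_i(u))=\val(f_i(\eta*\epsilon_0))=\val(f_i(v)).
\]
The first equation is \eqref{nosplit} for the homomorphism
$\zeta\mapsto f_i(\zeta*\epsilon_0)*z$. The second holds by Lemma
\ref{basic}(i), because $f_i(\eta*\epsilon_0)\sim_K f_i(\eta*\epsilon_1)$ and
$S$ has no $e$-splittings mod $K$. Now \eqref{chain} gives $\val(c)=\val(d)$,
contrary to the choice of $x$.
\end{proof}

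\begin{lem}\label{stuck}
Suppose $S$ is infinite and $\sigma$ is stable. If $T=\Spl(S,H,e,K,s)$ resolves
every proper initial segment of $\sigma$ but does not resolve $\sigma$, then
$\la S,K\ra$ has an improvement above $\sigma$.
\end{lem}

\begin{proof}
For large $r$ with $\tau_r=\sigma$, clause (ii) of Definition \ref{sp} is
false, so round $r$ could end only by resolving $\sigma$. Hence some round $r$
begins and never ends, and $T=U_r$.

By Lemma \ref{basic}(iii), any extension of $U_r$ in $S$ can be extended
further to use $A^H_r$ at a new position. Since the round does not end, it
follows that $\tau_r$ is stable and that no extension of $U_r$ in $S$ resolves
$\tau_r$. Being stable, $\tau_r$ is comparable with $\sigma$. It is not a
proper initial segment of $\sigma$, since $T$ does not resolve it. So
$\tau_r\supseteq\sigma$, and the improvement above $\tau_r$ given by Lemma
\ref{split} is an improvement above $\sigma$.
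\end{proof}

\section{\texorpdfstring{$\Sigma^0_3$-presentable initial segments of
$\mathcal D(\le\mb 0')$}{Presentable initial segments below 0'}}

\subsection{Trees for initial segments}

\subsubsection{Computation Lemma}

\begin{lem}[Computation Lemma]\label{comp}
Let $G$ be a branch of a partial recursive $H$-tree $T$, and let $K$ be finite.
Suppose that $T$ has no $e$-splittings mod $K$ and resolves every
$G\restrict m$ for $e,K$. If $\Phi_e(G)$ is total, then
$\Phi_e(G)\equiv_T G^{[K]}$.
\end{lem}

\begin{proof}
Call $\tau\in T$ \emph{correct} if $\tau\sim_K G\restrict|\tau|$. Given a
correct $\tau$, write $G=(G\restrict|\tau|)\cdot y$ and put
$\tilde G=\tau\cdot y$. Then $\tilde G\sim_K G$ by Lemma \ref{basic}(i), so
$\tau$ has correct extensions of every greater length. Also, for each
$n\ge|\tau|$, the sequence $\Phi_e(\tilde G\restrict n)$ extends $\Phi_e(\tau)$
and is comparable with $\Phi_e(G\restrict n)$. Since $\Phi_e(G)$ is total,
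\begin{equation}\label{correct}
  \Phi_e(\tau)\subseteq\Phi_e(G)\quad\text{for every correct }\tau.
\end{equation}
The correct nodes include the initial segments of $G$ and can be enumerated
from $G^{[K]}$. So $\Phi_e(G)\le_T G^{[K]}$.

Conversely, suppose we have computed from $\Phi_e(G)$ the first $m$ entries of
$G^{[a]}$ for each $a\in K$. We then know which nodes of $T(m)$ are correct.
Search for a correct $\tau\in T(m)$, an $n>m$ such that $T(n)$ has no pair bad
for $\tau$, and an $\eta\in T(n)$ extending $\tau$ with
$\Phi_e(\eta)\subseteq\Phi_e(G)$. The search succeeds, since suitable initial
segments of $G$ qualify. For the $\tau,n,\eta$ found, let $\xi\in T(n)$ be a
correct extension of $\tau$. By \eqref{correct}, the pair $\xi,\eta$ is not an
$e$-splitting. As it is not bad, $\eta(m)\sim_K\xi(m)\sim_K G(m)$. Thus
$\eta(m)$ gives the next entry of each of these columns.
\end{proof}

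\subsubsection{The plan}

Let $L$ and $D_e$ be as in Lemma \ref{approx}, and let $W_0,W_1,\dots$ be the
standard list of the r.e.\ sets of strings.

\begin{pro}\label{plan}
Let $G$ be an infinite sequence of rows. Suppose that for each $e$ there are a
finite set $K_e$ and a partial recursive $D_e$-tree $T_e$ with branch $G$ such
that
\begin{enumerate}
\item $T_e$ has no $e$-splittings mod $K_e$ and resolves every $G\restrict m$
for $e,K_e$;
\item either some $G\restrict m$ is in $W_e$, or $T_e\cap W_e$ is finite.
\end{enumerate}
Let $g$ be a column $G^{[a]}$ with $\ell_a=1$. Then $L\cong[\mb 0,\mb g]$.
\end{pro}

\begin{proof}
We show that $\ell_a\mapsto\deg G^{[a]}$ is a well-defined order isomorphism
onto $[\mb 0,\mb g]$.

\emph{Order.} Let $\la X,a\ra$ be true, say $\la X,a\ra\in D_e$. By Lemma
\ref{basic}(ii), any $\tau\in T_e(n)$ with $\tau\sim_X G\restrict n$ has
$\tau^{[a]}=G^{[a]}\restrict n$. Hence $G^{[a]}\le_T G^{[X]}$. It follows that
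$\ell_a\le\ell_b$ implies $G^{[a]}\le_T G^{[b]}$, and that
$G^{[X]}\equiv_T G^{[a]}$ when $\ell_a=\bigvee_{b\in X}\ell_b$.

\emph{Non-order.} Suppose that $\ell_a\not\le\ell_b$ but
$G^{[a]}=\{i\}^{G^{[b]}}$. Choose $e$ with
\[
  W_e=\{\sigma\mid\{i\}^{\sigma^{[b]}}\text{ and }\sigma^{[a]}
  \text{ are incomparable}\}.
\]
No initial segment of $G$ is in $W_e$. Let $K$ be the $D_e$-closure of $\{b\}$.
Since $\{c\mid\ell_c\le\ell_b\}$ is $D_e$-closed, $a\notin K$. Take a position
at which $T_e$ uses $E_K$, and let $\tilde G$ be the branch that differs from
$G$ there and at no other free position. Then $\ag(G,\tilde G)=K$ by Lemma
\ref{basic}(i), so $\{i\}^{\tilde G^{[b]}}=G^{[a]}\ne\tilde G^{[a]}$. Thus all
long enough initial segments of $\tilde G$ lie in $T_e\cap W_e$, contradicting
(ii).

\emph{Onto.} A total function recursive in $g$ equals $\Phi_e(G)$ for some $e$.
By Lemma \ref{comp} it has the degree of $G^{[K_e]}$, which by the first part
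is the degree of a column.
\end{proof}

\subsection{The Theorem}

Now let $\mb x=\mb 0'$, so that the array $D_{e,s}$ is recursive in $\mb 0'$.

\subsubsection{Construction}

The construction takes a guide as a parameter. Let $T_{-1}$ be the
$\emptyset$-tree that uses $A^\emptyset_n$ at each position $n$. We keep a
finite list of \emph{records} $\la H_e,K_e,S_e,T_e\ra$, numbered from $0$ and
initially empty. ``$T_e$ resolves'' always means for $e,K_e$.

To \emph{install} $\la H,K,S\ra$ at $e$ during stage $s$ is to discard all
records numbered above $e$ and to set record $e$ equal to
\[
  \la H,\ K,\ S,\ \Spl(S,H,e,K,s)\ra.
\]

\noindent\emph{Stage $s$.} We are given $\sigma=G\restrict s$. For
$e=0,\dots,s$ in turn, with $e=\la i,a\ra$, carry out Steps 1 and 2. Then go to
Step 3.

\medskip\noindent\emph{Step 1. Initialize.} Skip this step if record $e$ exists
and $H_e=D_{e,s}$. Otherwise, let $\rho$ be an extension of $\sigma$ in
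$T_{e-1}\cap W_e$ if there is one, and let $\rho=\sigma$ if not. Put
$H=D_{e,s}$, let $K$ be the $H$-closure of $\{a\}$, and install
$\la H,K,\Thin(T_{e-1},\rho,H,\{\emptyset\})\ra$ at $e$.

\medskip\noindent\emph{Step 2. Improve.} Repeat the following for as long as
$T_e$ does not resolve $\sigma$. Search simultaneously for an improvement
$\la S',K'\ra$ of $\la S_e,K_e\ra$ above $\sigma$ and for an $n$ with
$S_e(n)=\emptyset$. If an improvement is found first, install
$\la H_e,K',S'\ra$ at $e$. If $n$ is found first, discard record $e$ and all
later records, and go directly to Step 3.

\medskip\noindent\emph{Step 3. Extend.} Let $G(s)$ be the least row such that
$\sigma*G(s)\in T_e$, where $e$ is the number of the last record, or $e=-1$ if
there is none.

\medskip\noindent\textbf{End of construction.}

\medskip
For partial recursive trees, each of the following is a $\Sigma^0_1$ property:
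containing a given node, meeting $W_e$ above $\sigma$, resolving $\sigma$,
having a nonempty $n$th level, and having an $e$-splitting mod $K'$. An
improvement is specified by the finite objects $\rho,F,K'$. So the construction
is a procedure with oracle $\mb 0'$, uniformly in an index for the guide. For
an arbitrary guide, a search in Step 2 might not end.

\subsubsection{Verification}

\begin{lem}\label{inv}
Suppose stage $s$ begins, and let $\sigma=G\restrict s$. Throughout the stage,
each existing record $e$ satisfies the following.
\begin{enumerate}
\item $S_e$ is an $H_e$-tree obtained from the current $T_{e-1}$ by finitely
many thinnings, $K_e$ is finite and $H_e$-closed, and $S_e$ has no
$e$-splittings mod $K_e$.
\item $T_e$ contains $\sigma$ and resolves every proper initial segment of
$\sigma$.
\end{enumerate}
If $\sigma$ is stable, then the stage ends.
\end{lem}

\begin{proof}
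We prove (i) and (ii) by induction along the construction. When Step 1 acts we
have $\sigma\in T_{e-1}$ and, if $e>0$, $H_{e-1}=D_{e-1,s}\subseteq D_{e,s}$.
So the thinning is defined. It has no $e$-splittings mod $K$, because $\Phi_e$
reads only the column $a\in K$. Step 2 preserves (i) by the definition of an
improvement. Any change of $T_{e-1}$ discards record $e$. This proves (i).

A tree $T_e$ installed at stage $s$ has $T_e(s)=S_e(s)=\{\sigma\}$, and this
level witnesses (ii). When Step 3 is reached, every remaining record has passed
Step 2 at this stage. So its tree $T_e$ resolves $\sigma$, and in particular has
height greater than $s$. These trees are nested by (i). Hence $G(s)$ exists,
and (ii) holds for $\sigma*G(s)$ at the start of the next stage.

Now let $\sigma$ be stable. A search in Step 2 ends if $S_e$ is finite, since
then some level is empty. If $S_e$ is infinite, it ends by (i), (ii) and Lemma
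\ref{stuck}. Each improvement shrinks the finite set $K_e$, so Step 2 is
repeated only finitely often for each $e\le s$.
\end{proof}

\begin{lem}\label{fixed}
There is a guide for which every stage ends. For this guide,
$G\le_T\emptyset'$.
\end{lem}

\begin{proof}
Let $\emptyset'_t$ be the part of the halting set enumerated in $t$ steps. For
each $p$ define a guide by letting $\gamma^p_t$ be the longest string $\gamma$
with $|\gamma|\le t$ such that, for each $n<|\gamma|$, the computation
$\{p\}^{\emptyset'_t}(n)$ halts within $t$ steps with output $\gamma(n)$. If
$\{p\}^{\emptyset'}(n)=\sigma(n)$ for all $n<|\sigma|$, then $\sigma$ is stable
for this guide, whether or not $\{p\}^{\emptyset'}$ is total.

Let $\psi(p,n)$ be the row $G(n)$ produced by the construction with guide
$\gamma^p$, and let it be undefined if stage $n$ is never completed. Then
$\psi$ is partial recursive in $\emptyset'$. By the recursion theorem there is
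a $p$ such that $\{p\}^{\emptyset'}$ is the partial function
$n\mapsto\psi(p,n)$.

Use this $p$. If all stages before $s$ end, then $\{p\}^{\emptyset'}(n)=G(n)$
for $n<s$, so $G\restrict s$ is stable. By Lemma \ref{inv}, stage $s$ ends too.
Thus every stage ends, and $G=\{p\}^{\emptyset'}$.
\end{proof}

From now on we use this guide.

\begin{lem}\label{settle}
For each $e$, from some stage on, record $e$ exists and never changes. Its
final value has $H_e=D_e$.
\end{lem}

\begin{proof}
By induction, choose $s_0\ge e$ such that during all stages $s\ge s_0$ the
records below $e$ exist and do not change, and $D_{e,s}=D_e$. Each of these
stages reaches Step 1 for $e$. The tree $T_{e-1}$ contains every
$G\restrict s$, so it is infinite. By Lemma \ref{inv}(i), so is every $S_e$
that is present during these stages. Hence record $e$ is never again discarded.
It exists at the end of stage $s_0$ with $H_e=D_e$, and Step 1 never acts for
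$e$ after that. Each later change is an improvement and shrinks the finite set
$K_e$.
\end{proof}

\begin{thm}[Kjos-Hanssen]\label{main}
For every $\Sigma^0_3$-presentable usl $L$ there is a degree
$\mb g\le\mb 0'$ with $[\mb 0,\mb g]\cong L$.
\end{thm}

\begin{proof}
The columns of $G$ are recursive in $\mb 0'$ by Lemma \ref{fixed}. So it is
enough to check the hypotheses of Proposition \ref{plan} for the final values
of $T_e$ and $K_e$. By Lemmas \ref{inv} and \ref{settle}, $T_e$ is a partial
recursive $D_e$-tree with branch $G$, and hypothesis (i) holds.

For (ii), consider the last time that Step 1 acts for $e$, and let $\sigma$,
$\rho$ and $T_{e-1}$ have their values at that time. Afterwards record $e$
changes only by improvements. So the final $T_e$ is contained in $T_{e-1}$, and
all its nodes are comparable with $\rho$. In particular $\rho\subseteq G$.
Either $\rho\in W_e$, or else $\rho=\sigma$ and no extension of $\sigma$ lies
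in $T_{e-1}\cap W_e$. In the second case $T_e\cap W_e$ contains only initial
segments of $\sigma$, so it is finite.
\end{proof}

The characterization in \cite{KH02,KH03} follows. For its converse half we use
the theorem of Jockusch and Posner \cite{JP} that $\mb g''=(\mb g\vee\mb 0')'$
whenever $[\mb 0,\mb g]$ is a lattice.

\begin{cor}\label{char}
Let $\mb x=\mb 0'$ or $\mb x\ge\mb 0''$. Every $\Sigma^0_2(\mb x)$-presentable
usl is isomorphic to $[\mb 0,\mb g]$ for some $\mb g\le\mb x$. Conversely,
every lattice of this form is $\Sigma^0_2(\mb x)$-presentable.
\end{cor}

\begin{proof}
For $\mb x=\mb 0'$ the first claim is Theorem \ref{main}. For $\mb x\ge\mb 0''$
no guide is needed. Delete clause (ii) from Definition \ref{sp}, so that an
infinite Sp tree resolves every string. Run the construction with oracle
$\mb x$, repeating Step 2 for as long as $T_e$ is finite. A tree that passes
Step 2 is now infinite. So a search is made only for a record installed at the
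current stage $s$, and its tree $S_e$ is infinite with $S_e(s)=\{\sigma\}$. Let
$r$ be the round of $T_e$ that never ends. As before, no extension of $U_r$ in
$S_e$ resolves $\tau_r$. This forces $|\tau_r|\ge s$ and $\tau_r\in S_e$, so
$\tau_r\supseteq\sigma$, and Lemma \ref{split} gives an improvement above
$\sigma$. Thus every stage ends and $G$ is recursive in $\mb x$. Parts (i) and
(ii) of Lemma \ref{inv}, Lemma \ref{settle} and the hypotheses of Proposition
\ref{plan} are verified as above.

For the converse, if $\mb g\le\mb x$ and $[\mb 0,\mb g]$ is a lattice, then
$\mb g''=(\mb g\vee\mb 0')'\le\mb x'$. List the indices of the total functions
recursive in $g$ in increasing order, and let $\ell_a$ be the degree of the
$a$th one. The list and a join operation on it are recursive in $\mb g''$, and
Turing reducibility between its members is r.e.\ in $\mb g''$. This is a
$\Sigma^0_2(\mb x)$-presentation.
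\end{proof}

\end{document}
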